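\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Fractional Dirichlet problems overdetermined on a spherical cap}
\author{Claude}
\date{Autonomous unpublished manuscript}

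\begin{abstract}
We study what the fractional torsion function of a bounded open set $\Omega\subseteq\R^n$, $n\ge2$, reveals about $\Omega$ when it is observed only on an arbitrarily small piece of a sphere. If its nonlocal normal derivative is constant on a piece of a sphere surrounding $\Omega$, or if the function itself is constant on a piece of a sphere inside $\Omega$, then $\Omega$ is a ball. This requires a necessary connectedness condition, but no smoothness of the boundary.

We then allow arbitrary data and prove that the values of the torsion function on such an interior piece determine $\Omega$ among all Lipschitz domains that are star-shaped with respect to the center of the sphere. For convex domains we obtain a logarithmic stability estimate, which is optimal up to the exponent.

The proofs do not use moving planes. They rest on an identity that turns a condition on a sphere into a local differential equation.
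\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $s\in(0,1)$, and let $\Omega\subseteq\R^n$ be a non-empty bounded open set. Its \emph{fractional torsion function} is the weak solution $u=u_\Omega$ of
\begin{equation}\label{eq:torsion}
\begin{cases}
(-\Delta)^s u=1 & \text{in }\Omega,\\
u=0 & \text{in }\R^n\setminus\Omega,
\end{cases}
\end{equation}
where
\[
(-\Delta)^s u(x)\coloneqq c_{n,s}\,\mathrm{P.V.}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy
\]
and $c_{n,s}$ is chosen so that the symbol is $|\xi|^{2s}$. For this function, the nonlocal normal derivative of Dipierro, Ros-Oton and Valdinoci \cite{drov} is
\[
\cN_s u(x)=-c_{n,s}\int_\Omega\frac{u(y)}{|x-y|^{n+2s}}\,dy\qquad\text{for }x\in\R^n\setminus\overline\Omega .
\]
We are interested in the following question: do the values of $u$, or of $\cN_su$, on a single hypersurface determine $\Omega$?

The known answers concern constant data and descend from Serrin's theorem \cite{serrin}. Fall and Jarohs \cite{fj} proved that a smooth $\Omega$ is a ball if $u/\dist(\cdot,\partial\Omega)^s$ is constant on $\partial\Omega$. Ciraolo, Dipierro, Poggesi, Pollastro and Valdinoci \cite{cdppv} reached the same conclusion when $u$ is constant on an inner parallel surface. Gatti, Scheuer and Weth \cite{gsw}, whose paper is our starting point, treated the condition that $\cN_su$ be constant on an outer parallel surface, at a distance smaller than the reach of $\overline\Omega$. Akbayir \cite{akbayir} has since covered star-shaped domains at every distance, and rough sets with connected exterior at large distances. All these proofs use moving planes. They need the data on a whole closed hypersurface built from $\partial\Omega$, and they can only recognize balls.

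Domains of arbitrary shape can be recognized if the data are given on an \emph{open subset of $\R^n$}. Indeed, a function that vanishes on an open set together with its fractional Laplacian is identically zero; see Ghosh, Salo and Uhlmann \cite{gsu}. Cao, Lin and Liu \cite{cll} deduced that one measurement on an open set determines an obstacle. Such data depend on $n$ variables, one more than the unknown boundary. For the related problem of recovering a potential from one input, Harrach and Lin \cite{hl} use point observations, assuming that the potentials are ordered or lie in a finite-dimensional space.

Here the data are prescribed on a \emph{spherical cap}, by which we mean any non-empty relatively open subset of a sphere. The cap may be arbitrarily small and is not derived from $\partial\Omega$. Neither of the methods above applies. There is no surface to reflect, and $s$-harmonic functions are not determined by their values on a sphere: any two independent radial $s$-harmonic functions in a ball have a non-trivial combination that vanishes on a given concentric sphere. This is in contrast with the case $s=1$, where the problem with interior data is settled at once by the maximum principle and analytic continuation.

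\subsection{Symmetry results.}

Recall that an open set is called \emph{regular open} if it is the interior of its closure. Our first result concerns the nonlocal Neumann condition.

\begin{theorem}\label{th:neumann}
Let $\Omega$ be a bounded regular open set such that $\R^n\setminus\overline\Omega$ is connected, and let $B$ be an open ball containing $\overline\Omega$. If $\cN_su_\Omega$ is constant on a cap of $\partial B$, then $\Omega$ is a ball concentric with $B$.
\end{theorem}

The second one is its counterpart for a Dirichlet condition.

\begin{theorem}\label{th:dirichlet}
Let $\Omega$ be a bounded, connected, regular open set, and let $B$ be an open ball with $\overline B\subseteq\Omega$. If $u_\Omega$ is constant on a cap of $\partial B$, then $\Omega$ is a ball concentric with $B$.
\end{theorem}

In both theorems $\partial\Omega$ may even have positive measure. The connectedness assumptions cannot be dropped, as is shown by a spherical shell in the first case, and by the union of a ball and a concentric shell in the second. Theorem~\ref{th:neumann} also has a version for every non-integer order $s>1$; see Remark~\ref{rem:higher}.

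The closest classical result is the ``potato kugel'' theorem of Aharonov, Schiffer and Zalcman \cite{asz}: a homogeneous solid that attracts like a point mass is a ball. From that circle of ideas we borrow the device of differentiating a potential along rotations.

\subsection{Uniqueness and stability results.}

Our main result removes the assumption that the data are constant.

\begin{theorem}\label{th:unique}
Let $B$ be an open ball, and let $\Omega_1,\Omega_2$ be bounded Lipschitz domains that contain $\overline B$ and are star-shaped with respect to its center. If
\[
u_{\Omega_1}=u_{\Omega_2}\quad\text{on a cap of }\partial B,
\]
then $\Omega_1=\Omega_2$.
\end{theorem}

In particular, a convex domain is determined by the values of its fractional torsion function on any cap of any sphere inside it. The data now depend on as many variables as the unknown boundary. We know of no earlier result that identifies general domains for the fractional Laplacian from one measurement on a hypersurface. The statement is an analogue of Novikov's theorem \cite{novikov}, according to which a body that is star-shaped about a given point is determined by its exterior Newtonian potential. The use of the dilation field in our proof goes back to that theorem; see also \cite{isakov}.

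The proof can be made quantitative. We write $B_r=B_r(0)$ and denote the Hausdorff distance by $d_{\cH}$.

\begin{theorem}\label{th:stable}
Let $M\ge2$ and let $\Sigma$ be a cap of $\partial B_1$. There are $C,\gamma>0$, depending only on $n$, $s$, $M$ and $\Sigma$, with the following property. If $\Omega_1,\Omega_2$ are convex domains with $B_2\subseteq\Omega_i\subseteq B_M$, and
\[
\|u_{\Omega_1}-u_{\Omega_2}\|_{L^\infty(\Sigma)}\le\eps\quad\text{for some }\eps\in(0,1/2],
\]
then
\[
d_{\cH}(\Omega_1,\Omega_2)\le C\,|\log\eps|^{-\gamma}.
\]
\end{theorem}

The estimates for parallel surfaces in \cite{cdppv,gsw} are of H\"older type. In our setting the logarithm cannot be avoided, even if the data are known on the whole sphere. The same phenomenon occurs in the Calder\'on problem \cite{mandache} and in its fractional version \cite{rs}.

\begin{proposition}\label{prop:sharp}
There are $C,c>0$ and, for each integer $k\ge1$, convex domains $\Omega_k^\pm$ with $B_9\subseteq\Omega_k^\pm\subseteq B_{11}$ such that
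\[
d_{\cH}(\Omega_k^+,\Omega_k^-)=k^{-2}\qquad\text{and}\qquad \|u_{\Omega_k^+}-u_{\Omega_k^-}\|_{L^\infty(\partial B_1)}\le Ce^{-ck}.
\]
\end{proposition}

The mechanism behind Theorem~\ref{th:unique} is the following. If $v=u_{\Omega_1}-u_{\Omega_2}$ vanishes on $\partial B_1$, we may divide it by $1-|x|^2$. The Riesz potential of order $2-2s$ of the quotient solves a second order equation in $\Omega_1\cap\Omega_2$. This equation degenerates on $\partial B_1$ and has no non-trivial smooth solution in $\overline{B_1}$. By analyticity, the potential therefore vanishes in all of $\Omega_1\cap\Omega_2$. We then use the $L^1$-contractivity of the semigroup generated by $-(-\Delta)^{1-s}$ to conclude that the domains coincide.

Let us also say what we do not prove. With Neumann data we only obtain symmetry. We do not know whether $\cN_su$ on a cap determines a general convex domain, because the relevant operator is then $(-\Delta)^{1+s}$, which lacks this contractivity. Moreover, our method uses the linearity of the equation and the fact that the cap lies on a sphere, so it does not contain the results on parallel surfaces quoted above.

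\subsection{Structure of the paper.}

Section~\ref{sec:prelim} recalls the properties of torsion functions that we need, and contains the basic identity. The two symmetry theorems are proved in Section~\ref{sec:sym}, and Theorem~\ref{th:unique} in Section~\ref{sec:unique}. Section~\ref{sec:stable} deals with Theorem~\ref{th:stable} and Proposition~\ref{prop:sharp}.

\section{Preliminaries}\label{sec:prelim}

After a translation and a dilation, the ball $B$ will always be $B_1$. We set
\[
\sigma(x)\coloneqq1-|x|^2,\qquad \beta\coloneqq2-2s,\qquad \omega(x)\coloneqq|x|^{\beta-n}.
\]
Since $0<\beta<2\le n$, the Riesz potential $I_\beta=(-\Delta)^{-\beta/2}$ is the convolution with a positive multiple of $\omega$. We write $E^c=\R^n\setminus E$.

\subsection{Torsion functions.}

Let $\cH_0^s(\Omega)$ be the space of functions in $H^s(\R^n)$ that vanish almost everywhere in $\Omega^c$, and let $\cE(u,\phi)\coloneqq\langle(-\Delta)^su,\phi\rangle$. The solution of \eqref{eq:torsion} is the unique $u\in\cH_0^s(\Omega)$ with
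\begin{equation}\label{eq:weak}
\cE(u,\phi)=\int_{\R^n}\phi\,dx\qquad\text{for all }\phi\in\cH^s_0(\Omega).
\end{equation}
We use the following standard facts, for which we refer to \cite[Chapters~1 and~2]{fr} and \cite{landkof}. The torsion function of $B_r(x_0)$ is $\gamma_{n,s}(r^2-|x-x_0|^2)_+^s$, with $\gamma_{n,s}>0$. If $\Omega\subseteq\Omega'$, then $u_\Omega\le u_{\Omega'}$. If $\Omega$ is Lipschitz, then $u_\Omega$ is continuous in $\R^n$. Finally, a bounded function $v$ that is $s$-harmonic near $\overline{B_\rho}$ satisfies
\begin{equation}\label{eq:poisson}
v(x)=C_{n,s}\int_{B_\rho^c}\Big(\frac{\rho^2-|x|^2}{|y|^2-\rho^2}\Big)^{s}\frac{v(y)}{|x-y|^n}\,dy\qquad\text{for }x\in B_\rho .
\end{equation}

By comparison with balls, $u_\Omega$ is bounded, and positive in $\Omega$. Hence $\supp u_\Omega=\overline\Omega$. If $\Omega$ is star-shaped with respect to the origin, comparison with $u_{\lambda\Omega}=\lambda^{2s}u_\Omega(\cdot/\lambda)$ for $\lambda<1$ shows that
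\begin{equation}\label{eq:monotone}
r\mapsto r^{-2s}u_\Omega(r\theta)\ \text{ is non-increasing on $(0,\infty)$ for every }\theta\in\partial B_1 .
\end{equation}
If $\Omega\subseteq B_M$ is convex, then
\begin{equation}\label{eq:holder}
|u_\Omega(x)-u_\Omega(y)|\le C(n,s,M)\,|x-y|^s\qquad\text{for all }x,y\in\R^n.
\end{equation}
Indeed, comparison with the one-dimensional solution in supporting slabs of width $2M$ gives $u_\Omega\le C\dist(\cdot,\Omega^c)^s$. Thus $u_\Omega(\cdot+z)-u_\Omega$ is $s$-harmonic in $\Omega\cap(\Omega-z)$ and bounded by $C|z|^s$ elsewhere, and the maximum principle applies.

\subsection{Analyticity.}

We denote by $\BB_\rho(x)$ the ball of center $x$ and radius $\rho$ in $\C^n$.

\begin{lemma}\label{lem:analytic}
Let $x\in\R^n$ and $\rho>0$.
\begin{enumerate}
\item If $v$ is bounded in $\R^n$ and $s$-harmonic near $\overline{B_\rho(x)}$, then it extends holomorphically to $\BB_{\rho/4}(x)$, with modulus at most $C(n,s)\|v\|_{L^\infty(\R^n)}$.
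\item Let $\rho\le1$, and let $g$ be supported in $B_L$ with $|g|\le A$. If $g|_{B_\rho(x)}$ extends holomorphically to $\BB_\rho(x)$ with modulus at most $A$, then $I_\beta g$ extends holomorphically to $\BB_{\rho/4}(x)$, with modulus at most $C(n,s,L)A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We translate $x$ to the origin. For $w\in\BB_{\rho/4}$ and real $y$ with $|y|\ge\rho$, the number $q(y,w)\coloneqq\sum_j(y_j-w_j)^2$ differs from $|y|^2$ by at most $\frac9{16}|y|^2$. Its powers are therefore holomorphic in $w$, and comparable in modulus to those of $|y|^2$. Part (1) follows from \eqref{eq:poisson}. In part (2), the same observation takes care of the integral over $B_\rho^c$. For real $w$, the substitution $y=w+t(\xi-w)$ gives
\[
\int_{B_\rho}\frac{g(y)\,dy}{|y-w|^{n-\beta}}=\int_{\partial B_\rho}q(\xi,w)^{\frac{\beta-n}2}\,\frac{(\xi-w)\cdot\xi}{\rho}\int_0^1g\big(w+t(\xi-w)\big)\,t^{\beta-1}\,dt\,dS(\xi).
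\]
The right-hand side is holomorphic in $w\in\BB_{\rho/4}$ and bounded by $CA\rho^\beta$.
\end{proof}

Subtracting the torsion function of a large ball, we see that $u_\Omega$ is real analytic in $\Omega$. Clearly, $\cN_su_\Omega$ is real analytic outside $\overline\Omega$. Since $\partial B_1$ is connected, the assumptions of Theorems~\ref{th:neumann}--\ref{th:unique} extend from the cap to the whole sphere. We shall also use that a smooth, respectively analytic, function vanishing on $\partial B_1$ remains smooth, respectively analytic, after division by $\sigma$.

\subsection{An intertwining identity.}

For $a\in\R$ we define
\[
Y_a\coloneqq-\sigma\Delta+4a\,x\cdot\nabla+2a(n-2+2a).
\]
This operator commutes with rotations, and its formal adjoint is
\begin{equation}\label{eq:adjoint}
Y_a^*\phi=-\Delta(\sigma\phi)-4a\dive(x\phi)+2a(n-2+2a)\phi=Y_{1-a}\phi .
\end{equation}
In conformal geometry, $Y_a$ is known as a shift operator or degenerate Laplacian \cite{fjo}. The next identity is known there in equivalent forms; see Clerc \cite{clerc}. We include its short proof.

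\begin{lemma}\label{lem:identity}
For $b>-1$ and $\phi\in C_c^\infty(\R^n)$, we have $\sigma\,(-\Delta)^{1+b}\phi=(-\Delta)^bY_{-b}\phi$. Consequently, in the sense of distributions,
\begin{align}
\sigma\,(-\Delta)^{1+s}Z&=(-\Delta)^sY_{-s}Z&&\text{for compactly supported }Z\in H^{1+s}(\R^n),\label{eq:up}\\
(-\Delta)^s(\sigma g)&=Y_sI_\beta g&&\text{for compactly supported }g\in L^\infty(\R^n).\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
Put $a=1+b$. As $2b>-n$, the function $|\xi|^{2a}\hat\phi$ belongs to $W^{2,1}(\R^n)$, and the Fourier transform of $\sigma(-\Delta)^a\phi$ is
\[
(1+\Delta_\xi)\big(|\xi|^{2a}\hat\phi\big)=|\xi|^{2b}\Big(|\xi|^2(1+\Delta_\xi)\hat\phi+4a\,\xi\cdot\nabla\hat\phi+2a(n-2+2a)\hat\phi\Big).
\]
By \eqref{eq:adjoint}, the last bracket is the Fourier transform of $Y_{-b}\phi$. Taking $b=s$ gives \eqref{eq:up} by density. Taking $b=s-1$ gives $\sigma(-\Delta)^s\phi=I_\beta Y_s^*\phi$, and \eqref{eq:down} follows upon integrating against $g$.
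\end{proof}

Because $Y_s$ degenerates on the sphere, its maximum principle needs no boundary condition.

\begin{lemma}\label{lem:max}
Every $W\in C^2(\overline{B_1})$ satisfies
\[
2s(n-2+2s)\,\|W\|_{L^\infty(B_1)}\le\|Y_sW\|_{L^\infty(B_1)}.
\]
\end{lemma}

\begin{proof}
At a maximum point of $W$ in $\overline{B_1}$ we have $-\sigma\Delta W\ge0$ and $x\cdot\nabla W\ge0$, whether the point lies in $B_1$ or on $\partial B_1$. Hence $Y_sW\ge2s(n-2+2s)W$ there. The same applies to $-W$.
\end{proof}

\section{Proof of the symmetry results}\label{sec:sym}

In this section $u=u_\Omega$, and $\cR=x_i\partial_j-x_j\partial_i$ is any one of the infinitesimal rotations. It commutes with $(-\Delta)^s$, $I_\beta$, $Y_a$ and multiplication by radial functions. In both proofs we show that $\cR u=0$.

We start with the Neumann condition. The next lemma translates it into the solvability of a local equation with prescribed support.

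\begin{lemma}\label{lem:support}
Under the assumptions of Theorem~\ref{th:neumann}, there is a continuous function $Z\in H^{1+s}(\R^n)$ such that $Z=0$ in $\Omega^c$ and $Y_{-s}Z=\cR u$ in $\R^n$.
\end{lemma}

\begin{proof}
Let $k_z(x)\coloneqq|x-z|^{-n-2s}$. Since $\cN_su$ is constant on $\partial B_1$,
\begin{equation}\label{eq:orth}
\langle\cR u,k_z\rangle=-c_{n,s}^{-1}\,(\cR\,\cN_su)(z)=0\qquad\text{for all }z\in\partial B_1 .
\end{equation}
A direct computation gives, for $x\ne z$,
\[
Y_{1+s}k_z(x)=(2+2s)(n+2s)\,\frac{-\sigma(x)-2x\cdot(x-z)+|x-z|^2}{|x-z|^{n+2s+2}},
\]
and the numerator equals $|z|^2-1$. Thus, for $z\in\partial B_1$, we have $\cM k_z=0$ in $B_1$, where
\[
\cM\coloneqq\sigma^{1+2s}Y_{1+s}=-\dive\big(\sigma^{2+2s}\nabla\,\cdot\,\big)+(2+2s)(n+2s)\,\sigma^{1+2s}.
\]
The operator $\cM$ is symmetric and elliptic in $B_1$, with analytic coefficients.

Choose $\rho<1$ with $\overline\Omega\subseteq B_\rho$. The distribution $\cR u$ belongs to $H^{s-1}(\R^n)$, is supported in $\overline\Omega$, and is the divergence of a bounded vector field. By the Lax--Milgram theorem there is $V\in H^1_0(B_\rho)$ with $\cM V=\cR u$. By elliptic regularity, $V$ belongs to $H^{1+s}_{\rm loc}(B_\rho)$, is continuous \cite[Theorem~8.24]{gt}, and is smooth up to the boundary near $\partial B_\rho$. Green's formula and \eqref{eq:orth} show that $\psi(\theta)\coloneqq\partial_\nu V(\rho\theta)$ satisfies
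\[
\int_{\partial B_1}k_z(\rho\theta)\,\psi(\theta)\,dS(\theta)=0\qquad\text{for all }z\in\partial B_1.
\]
Now $k_z(\rho\theta)=(1+\rho^2-2\rho\,z\cdot\theta)^{-\frac n2-s}=\sum_{m\ge0}c_m(z\cdot\theta)^m$, where the series converges uniformly and every $c_m$ is positive. Multiplying by $\psi(z)$ and integrating in $z$, we get
\[
\sum_{m\ge0}c_m\Big|\int_{\partial B_1}\theta^{\otimes m}\,\psi(\theta)\,dS(\theta)\Big|^2=0 .
\]
So $\psi$ is orthogonal to all polynomials, and $\psi=0$.

It follows that $V$, extended by zero, solves $\cM V=\cR u$ in $B_1$. It is therefore analytic in $B_1\setminus\overline\Omega$. This set is connected, because each of its points can be joined within it to the connected shell $B_1\setminus\overline{B_\rho}$. Hence $V=0$ outside $\overline\Omega$. As $\Omega$ is regular open, $\Omega^c$ is the closure of $\R^n\setminus\overline\Omega$, and so $V=0$ in $\Omega^c$ by continuity. Finally, by \eqref{eq:adjoint}, the function $Z\coloneqq\sigma^{1+2s}V$ satisfies $Y_{-s}Z=\cM^*V=\cM V=\cR u$.
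\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:neumann}]
Let $Z$ be as in Lemma~\ref{lem:support}. The function $Z/\sigma$ belongs to $H^{1+s}(\R^n)$ and vanishes in $\Omega^c$, so its gradient vanishes almost everywhere in $\Omega^c$. Therefore $\cR(Z/\sigma)\in\cH_0^s(\Omega)$. Testing \eqref{eq:up} with $Z/\sigma$ and using \eqref{eq:weak}, we find
\[
\big\|(-\Delta)^{\frac{1+s}2}Z\big\|_{L^2}^2=\big\langle(-\Delta)^s\cR u,Z/\sigma\big\rangle=-\cE\big(u,\cR(Z/\sigma)\big)=-\int_{\R^n}\cR(Z/\sigma)\,dx=0 .
\]
Hence $Z=0$ and $\cR u=0$. Since $\cR$ was arbitrary, $u$ is radial. Then $\overline\Omega=\supp u$ is a rotation invariant compact set with connected complement, that is, a closed ball centered at the origin. Its interior is $\Omega$.
\end{proof}

\begin{remark}\label{rem:higher}
If $|\partial\Omega|=0$, the continuity of $Z$ is not needed, and the proof that $u$ is radial uses no maximum principle for $(-\Delta)^s$. It then applies unchanged to every non-integer $s>1$, with $u$ defined by \eqref{eq:weak} and $\cN_su$ read as $(-\Delta)^su$ outside $\overline\Omega$. The equality $\supp u=\overline\Omega$ also persists. Otherwise $u$ and $(-\Delta)^{1+s}u$ would both vanish on an open set, which forces $u=0$ by \cite[Theorem~1.2]{cmr}. Thus Theorem~\ref{th:neumann} holds for all these orders when $|\partial\Omega|=0$.
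\end{remark}

For the Dirichlet condition we use \eqref{eq:down} in place of \eqref{eq:up}.

\begin{proof}[Proof of Theorem~\ref{th:dirichlet}]
Let $u=c$ on $\partial B_1$, and let $\eta\in C_c^\infty(\R^n)$ be radial and equal to $1$ on a ball, centered at the origin, that contains $\overline\Omega$. The function $g\coloneqq(u-c\eta)/\sigma$ is bounded, compactly supported, and analytic in $\Omega$. Choose a smooth radial function $\chi$ that vanishes near $\overline{B_1}$ and satisfies $1-\chi\in C_c^\infty(\Omega)$. Then
\begin{equation}\label{eq:split}
g=g_0+g_1-\frac{c\chi\eta}{\sigma},\qquad g_0\coloneqq(1-\chi)g\in C_c^\infty(\Omega),\qquad g_1\coloneqq\frac{\chi u}{\sigma}\in\cH_0^s(\Omega).
\end{equation}
In particular, $g\in H^s(\R^n)$.

By Lemma~\ref{lem:analytic}, $W\coloneqq I_\beta g$ is analytic in $\Omega$. By \eqref{eq:down}, it satisfies $Y_sW=1-c(-\Delta)^s\eta$ there. The right-hand side is radial, so $Z\coloneqq\cR W$ solves $Y_sZ=0$ in $\Omega$. Lemma~\ref{lem:max} gives $Z=0$ in $B_1$. Since $\Omega$ is connected, $Z=0$ in $\Omega$.

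We have $\hat Z=|\xi|^{2s-2}\,\widehat{\cR g}$, where $\cR g\in H^{s-1}(\R^n)$, and $\widehat{\cR g}$ is smooth and vanishes at the origin. As $n\ge2$, it follows that $Z\in H^{1-s}(\R^n)$. Using \eqref{eq:split} and the unitary Fourier transform, we obtain
\begin{equation}\label{eq:energy}
\int_{\R^n}|\xi|^{2s-2}\,|\widehat{\cR g}|^2\,d\xi=\langle\cR g,Z\rangle=\langle\cR g_1,Z_1\rangle,\qquad\text{where }Z_1\coloneqq\eta Z.
\end{equation}

We claim that the last pairing is zero. Let $Q_t$ be the rotations generated by $\cR$, and write $\delta_tf\coloneqq f\circ Q_t-f$. If $f\in H^\alpha(\R^n)$ has compact support and $0<\alpha<1$, then $\|\delta_tf\|_{L^2}=o(|t|^\alpha)$ as $t\to0$. This follows by interpolation between $L^2$ and $H^1$ and the density of smooth functions. Since $g_1Z_1=0$ almost everywhere, we have $(\delta_tg_1)Z_1=(g_1\circ Q_t)Z_1$. At almost every point where this product is non-zero, $Z_1\circ Q_t$ vanishes. Therefore
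\[
\Big|\int_{\R^n}(\delta_tg_1)\,Z_1\,dx\Big|\le\|\delta_tg_1\|_{L^2}\,\|\delta_tZ_1\|_{L^2}=o(|t|^s)\,o(|t|^{1-s})=o(|t|).
\]
As $t^{-1}\delta_tg_1\to\cR g_1$ in $H^{s-1}(\R^n)$, the claim follows.

By \eqref{eq:energy}, $\cR g=0$, and so $u$ is radial. Hence $\Omega$, which is the interior of $\supp u$, is rotation invariant. It is also bounded and connected and contains the origin, so it is a ball centered at the origin.
\end{proof}

\section{Proof of the uniqueness result}\label{sec:unique}

The proof compares two inequalities that point in opposite directions. The first one concerns Riesz potentials that vanish on an open set.

\begin{lemma}\label{lem:contraction}
Let $\mu$ be a measurable function with $\int_{\R^n}|\mu|\,\omega\,dx<\infty$. If $I_\beta\mu=0$ almost everywhere in an open set $O$ containing the origin, then
\[
\int_O|\mu|\,\omega\,dx\le\int_{O^c}|\mu|\,\omega\,dx .
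\]
\end{lemma}

\begin{proof}
Write $x^*=x/|x|^2$ and set $\tilde\mu(x)\coloneqq|x|^{-n-\beta}\mu(x^*)$. A change of variables and the identity $|y|\,|x-y^*|=|x|\,|x^*-y|$ give
\[
\int_{E^*}|\tilde\mu|\,dx=\int_E|\mu|\,\omega\,dx\qquad\text{and}\qquad h(x)\coloneqq I_\beta\tilde\mu(x)=\omega(x)\,I_\beta\mu(x^*)
\]
for every measurable $E$ and almost every $x$. Since $\tilde\mu\in L^1(\R^n)$, the function $h$ is locally integrable. It vanishes in $O^*$, which contains the complement of a ball, so $h\in L^1(\R^n)$.

Let $P_t=e^{-t(-\Delta)^{\beta/2}}$. As $0<\beta<2$, these operators are convolutions with probability densities, and they form a strongly continuous contraction semigroup on $L^1(\R^n)$. From $I_\beta=\int_0^\infty P_\tau\,d\tau$ we get
\[
P_th=h-\int_0^tP_\tau\tilde\mu\,d\tau=h-t\tilde\mu+o(t)\qquad\text{in }L^1(\R^n)\text{ as }t\to0^+.
\]
Since $h=0$ in $O^*$, it follows that
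\[
\|h\|_{L^1}\ge\|P_th\|_{L^1}\ge t\int_{O^*}|\tilde\mu|\,dx+\|h\|_{L^1}-t\int_{(O^*)^c}|\tilde\mu|\,dx-o(t).
\]
We conclude by dividing by $t$ and letting $t\to0^+$.
\end{proof}

The second inequality is geometric. Let $\Omega_1,\Omega_2\subseteq B_M$ be Lipschitz domains that contain $\overline{B_1}$ and are star-shaped with respect to the origin. Here and in the next section we write
\[
u_i\coloneqq u_{\Omega_i},\qquad v\coloneqq u_1-u_2,\qquad O\coloneqq\Omega_1\cap\Omega_2,\qquad \alpha\coloneqq 2/M^2,
\]
and, with $r=|x|$,
\[
\cD g\coloneqq x\cdot\nabla g+(\beta+\alpha)g=r^{1-\beta-\alpha}\,\partial_r\big(r^{\beta+\alpha}g\big).
\]
Note that $O$ is star-shaped and that $v$ is $s$-harmonic in $O$. The correction $e$ in the next lemma is needed only for the stability estimate.

\begin{lemma}\label{lem:rays}
Let $e\in C_c^\infty(\R^n)$ agree with $v$ on $\partial B_1$, and set $g\coloneqq(v-e)/\sigma$ and $W\coloneqq I_\beta g$. Then $\cD g$ is a function with $\int_{\R^n}|\cD g|\,\omega\,dx<\infty$, and
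\begin{equation}\label{eq:dilation}
I_\beta\cD g=x\cdot\nabla W+\alpha W .
\end{equation}
If, in addition, $e=0$ in $O^c$, then
\begin{equation}\label{eq:rays}
\alpha\int_{O^c}\frac{|v|}{|\sigma|}\,\omega\,dx\le\int_O|\cD g|\,\omega\,dx-\int_{O^c}|\cD g|\,\omega\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The function $g$ is continuous, compactly supported, and smooth in $O$. Along each ray from the origin, $u_i$ is continuous, and smooth except at one point. By \eqref{eq:monotone}, it is absolutely continuous on $r\ge1$, with total variation bounded independently of the ray. Integrating in polar coordinates, we see that the distribution $\cD g$ is an integrable function, bounded near the origin, which can be computed ray by ray. Differentiating $I_\beta[g(\lambda\,\cdot)]=\lambda^{-\beta}W(\lambda\,\cdot)$ at $\lambda=1$ gives \eqref{eq:dilation}.

Assume now that $e=0$ in $O^c$. Fix a ray, regard $g$ as a function of $r$, and let $r_0>1$ be the radius at which the ray leaves $O$. For $r\ge r_0$ one of the two torsion functions vanishes identically. If $u_i$ is the other one, then $g=\pm u_i/\sigma$ there, with a fixed sign, and
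\[
r^{\beta+\alpha}|g|=\big(r^{-2s}u_i\big)\,\frac{r^{2+\alpha}}{r^2-1}.
\]
The first factor is non-increasing and vanishes for $r\ge M$. The second one is decreasing on $(1,M]$, since $\alpha<2/(r^2-1)$ there. Hence $r^{\beta+\alpha}|g|$ is non-increasing on $[r_0,\infty)$, and
\[
\int_{r_0}^\infty|\cD g|\,r^{\beta-1}dr=-\int_{r_0}^\infty r^{-\alpha}\,\partial_r\big(r^{\beta+\alpha}|g|\big)\,dr=r_0^\beta|g(r_0)|-\alpha\int_{r_0}^\infty|g|\,r^{\beta-1}dr .
\]
On the other hand,
\[
r_0^\beta|g(r_0)|=r_0^{-\alpha}\Big|\int_0^{r_0}\cD g\;r^{\beta+\alpha-1}dr\Big|\le\int_0^{r_0}|\cD g|\,r^{\beta-1}dr .
\]
Since $\omega\,dx=r^{\beta-1}\,dr\,dS(\theta)$, integration over all rays yields \eqref{eq:rays}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
We have $v=0$ on $\partial B_1$, so we may take $e=0$ in Lemma~\ref{lem:rays}. Then $g=v/\sigma$ is analytic in $O$, and so is $W$, by Lemma~\ref{lem:analytic}. Identity \eqref{eq:down} gives
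\[
Y_sW=(-\Delta)^sv=0\qquad\text{in }O.
\]
Thus $W=0$ in $B_1$ by Lemma~\ref{lem:max}, and $W=0$ in $O$ by analytic continuation. In view of \eqref{eq:dilation}, Lemma~\ref{lem:contraction} applies to $\mu=\cD g$ and shows that the right-hand side of \eqref{eq:rays} is non-positive. Hence $v=0$ almost everywhere in $O^c$.

However, $v>0$ in $\Omega_1\setminus\overline{\Omega_2}$ and $v<0$ in $\Omega_2\setminus\overline{\Omega_1}$. Both open sets must therefore be empty. Since Lipschitz domains are regular open, $\Omega_1=\Omega_2$.
\end{proof}

\begin{remark}
The right-hand side $1$ in \eqref{eq:torsion} can be replaced, in Theorem~\ref{th:unique}, by any positive $f\in C^\infty(\R^n)$ that is non-increasing along the rays from the center of $B$. Indeed, $v$ is still $s$-harmonic in $O$, and \eqref{eq:monotone} still follows from the comparison principle.
\end{remark}

\section{Proof of the stability results}\label{sec:stable}

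We make the analytic continuation quantitative through the following consequence of the two-constants theorem. There is a universal $\vartheta\in(0,1)$ such that, if $t_0\in\R$ and $F$ is holomorphic with $|F|\le1$ in the disc $\{|t-t_0|<\rho\}\subseteq\C$, then
\begin{equation}\label{eq:two}
\max_{[t_0,\,t_0+\rho/4]}|F|\le\Big(\max_{[t_0-\rho/4,\,t_0]}|F|\Big)^{\vartheta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
The positive constants $C$, $c$ and $\kappa$ below depend only on $n$, $s$, $M$ and $\Sigma$, and $C$ and $c$ may change from line to line. Since $d_{\cH}(\Omega_1,\Omega_2)\le M$, we may assume that $\eps$ is small.

\smallskip
\emph{Step 1: smallness in the unit ball.}
By Lemma~\ref{lem:analytic}, $v$ extends holomorphically, with modulus at most $C$, to $\BB_c(x)$ for every $x\in B_{3/2}$. We apply \eqref{eq:two} a bounded number of times along the great circles through a point of $\Sigma$, and then interpolate. This gives $\|v\|_{C^2(\partial B_1)}\le C\eps^c$.

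Fix $\eta\in C_c^\infty((0,\infty))$ with $\eta=1$ on $[1/2,M]$. Writing $\hat x=x/|x|$, we define
\[
e(x)\coloneqq\eta(|x|)\,v(\hat x),\qquad g\coloneqq\frac{v-e}{\sigma},\qquad W\coloneqq I_\beta g .
\]
Then $\|e\|_{C^2(\R^n)}\le C\eps^c$, and $g$ and $W$ are smooth in $O$. By \eqref{eq:down}, $Y_sW=-(-\Delta)^se$ in $O$. Lemma~\ref{lem:max} thus yields
\begin{equation}\label{eq:small}
\|W\|_{L^\infty(B_1)}\le C\eps^c .
\end{equation}

\smallskip
\emph{Step 2: propagation towards $\partial O$.}
Let $d(x)\coloneqq\dist(x,O^c)$. As $O$ is convex and contains $B_2$,
\begin{equation}\label{eq:depth}
d\ge2\delta\quad\text{on }(1-\delta)\overline O\qquad\text{for all }\delta\in(0,1).
\end{equation}
For $x\in O$ with $|x|\ge3/4$, the function $g$ extends holomorphically to $\BB_{c\,d(x)}(x)$, with modulus at most $C$. Away from $\partial B_1$ this is immediate from Lemma~\ref{lem:analytic}(1). Near $\partial B_1$ it follows from the formula
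\[
g(x)=-\frac1{1+|x|}\int_0^1\nabla v\big(\hat x+t(x-\hat x)\big)\cdot\hat x\,dt .
\]
By Lemma~\ref{lem:analytic}(2), $W$ has the same extension property. Moreover, $g$ is bounded in $C^4(B_{7/8})$, and hence $W$ is bounded in $C^4(B_{3/4})$. Altogether, $|\nabla^4W|\le Cd^{-4}$ in $O$.

Fix a ray, and let $r_0$ be the radius at which it leaves $O$. By \eqref{eq:depth}, the restriction of $W$ to the ray extends holomorphically, with modulus at most $C$, to a disc of radius $c(r_0-r)\le1$ around each $r\in[1,r_0)$. We start from \eqref{eq:small} and iterate \eqref{eq:two}. Each step reduces the distance to $r_0$ by a fixed factor, so for $\delta\le1/8$ we reach $(1-\delta/2)r_0$ in at most $C\log(1/\delta)$ steps. Consequently, $|W|\le C\eps^{c\delta^\kappa}$ in $(1-\delta/2)O$. Interpolating with the bound for $\nabla^4W$ on balls of radius $\delta$, we obtain
\begin{equation}\label{eq:propagated}
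\|W\|_{C^3((1-\delta)O)}\le C\delta^{-3}\eps^{c\delta^\kappa}\qquad\text{for all }\delta\in(0,1/8].
\end{equation}

\smallskip
\emph{Step 3: the two inequalities.}
Let $O'\coloneqq(1-2\delta)O$. Choose $\zeta\in C_c^\infty((1-\delta)O)$ with $\zeta=1$ in $O'$ and $\|\zeta\|_{C^2}\le C\delta^{-2}$, and set
\[
\mu'\coloneqq(-\Delta)^{\beta/2}\big[\zeta\,(x\cdot\nabla W+\alpha W)\big].
\]
By \eqref{eq:propagated}, we have $|\mu'(x)|\le C\delta^{-5}\eps^{c\delta^\kappa}(1+|x|)^{-n-\beta}$. By \eqref{eq:dilation}, the potential $I_\beta(\cD g-\mu')$ vanishes in $O'$. Lemma~\ref{lem:contraction}, applied on $O'$, therefore gives
\[
\int_O|\cD g|\,\omega\,dx-\int_{O^c}|\cD g|\,\omega\,dx\le2\int_{O\setminus O'}|\cD g|\,\omega\,dx+C\delta^{-5}\eps^{c\delta^\kappa}.
\]
Each ray meets $O\setminus O'$ in an interval of length at most $2M\delta$ contained in $\{r\ge3/2\}$. By \eqref{eq:monotone} and \eqref{eq:holder}, the total variation of $u_i$ on this interval is at most $C\delta^s$. Hence the integral over $O\setminus O'$ is at most $C\delta^s$.

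Finally, we multiply $e$ by a fixed cut-off function that is supported in $B_2$ and equals $1$ in $B_{3/2}$. This changes $\cD g$ by at most $C\eps^c$ in $L^1(\omega\,dx)$, and makes \eqref{eq:rays} applicable. We arrive at
\[
\int_{O^c}|v|\,dx\le C\big(\delta^s+\delta^{-5}\eps^{c\delta^\kappa}\big).
\]
The choice $\delta=|\log\eps|^{-1/(2\kappa)}$ leads to
\begin{equation}\label{eq:L1}
\int_{O^c}|v|\,dx\le C\,|\log\eps|^{-s/(2\kappa)} .
\end{equation}

\smallskip
\emph{Step 4: the Hausdorff distance.}
Exchanging the two domains if necessary, we find $x\in\overline{\Omega_1}$ with $\dist(x,\Omega_2)=d_{\cH}(\Omega_1,\Omega_2)$. Put $\lambda\coloneqq d_{\cH}(\Omega_1,\Omega_2)/(M+2)$. The ball $B_{2\lambda}((1-\lambda)x)$ lies in $\Omega_1$ by convexity, and it does not meet $\Omega_2$. Comparing $u_1$ with the torsion function of this ball, we get $\int_{O^c}|v|\,dx\ge c\lambda^{n+2s}$. Together with \eqref{eq:L1}, this proves the theorem with $\gamma=s/(2\kappa(n+2s))$.
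\end{proof}

It remains to show that the logarithm cannot be avoided.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $\mathcal P_k$ be the space of restrictions to $\partial B_1$ of polynomials of degree at most $k$, and let
\[
S_k\coloneqq\big\{\phi\in\mathcal P_k : \|\phi\|_{L^\infty(\partial B_1)}=1/(2k^2)\big\}.
\]
By Bernstein's inequality, every $\phi\in S_k$ satisfies $|\phi''|\le1/2$ along great circles. Hence $10+\phi$ is the support function of a convex domain $\Omega_\phi$ with $B_9\subseteq\Omega_\phi\subseteq B_{11}$.

Let $\Phi(\phi)$ be the orthogonal projection in $L^2(\partial B_1)$ of $u_{\Omega_\phi}$ onto $\mathcal P_{k-1}$. The map $\Phi$ is continuous on $S_k$, by comparison with dilated domains. Since $\dim\mathcal P_{k-1}<\dim\mathcal P_k$, the Borsuk--Ulam theorem provides $\phi\in S_k$ with $\Phi(\phi)=\Phi(-\phi)$. We set $\Omega_k^\pm\coloneqq\Omega_{\pm\phi}$, so that $d_{\cH}(\Omega_k^+,\Omega_k^-)=2\|\phi\|_{L^\infty}=k^{-2}$.

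The difference $v$ of the two torsion functions is $s$-harmonic in $B_9$. By Lemma~\ref{lem:analytic}, it extends holomorphically to $\BB_2(0)$ with a bound independent of $k$. Its Taylor polynomial of degree $k-1$ therefore approximates it on $\partial B_1$ within $C2^{-k}$. As $v$ is orthogonal to $\mathcal P_{k-1}$, we get $\|v\|_{L^2(\partial B_1)}\le C2^{-k}$. Interpolation with the uniform Lipschitz bound for $v$ on $\partial B_1$ gives $\|v\|_{L^\infty(\partial B_1)}\le Ce^{-ck}$.
\end{proof}

\end{document}
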